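\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathfrak H}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\Proofof}[1]{\medskip\noindent{\bf Proof of #1}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Sharp and almost sure asymptotic expansions for functions of the
increments of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
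\maketitle

\begin{abstract}
Let $G$ be a mean zero Gaussian process with stationary increments and no
mean square derivative, and let $\si^2(h)=E(G(x+h)-G(x))^2$. Under several
regularity conditions on $\si^2$, Marcus and Rosen proved that
\[
\int_a^b f\Big(\frac{G(x+h)-G(x)}{\si(h)}\Big)dx
=\sum_{j=0}^m\Big(\frac h{\si(h)}\Big)^j\frac{a_j}{\sqrt{j!}}
\wick{(G')^j}(I_{[a,b]})+o\Big(\frac h{\si(h)}\Big)^m
\]
in $L^2$, for every $f$ with square summable Hermite coefficients $a_j$. We
find a necessary and sufficient condition for this expansion, with no
regularity assumptions. When their conditions hold and the index $\beta$ of
regular variation of $\si^2$ is less than $2$, we also show that the
remainder after the last Wick power is asymptotically Gaussian and
independent of $G$, and that the expansion holds almost surely, uniformly
in $f$. When $\beta=2$ the almost sure statement can fail. This answers a
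question of Marcus and Rosen.
\end{abstract}

\section{Introduction}

Let $G=\{G(x),x\in\R\}$, $G(0)=0$, be a measurable mean zero Gaussian process
with stationary increments, whose increments variance
$\si^2(h)=E(G(x+h)-G(x))^2$ is continuous. Then
\[
\si^2(h)=\int\frac{2(1-\cos\la h)}{\la^2}\,\nu(d\la)
\]
for a symmetric measure $\nu$ that integrates $(1+\la^2)^{-1}$. Set
\begin{gather*}
\GG_h(x)=\frac{G(x+h)-G(x)}{\si(h)},\qquad v(h)=\frac{\si^2(h)}{h^2},\\
\rho_h(x)=\frac{\si^2(x+h)+\si^2(x-h)-2\si^2(x)}{2h^2},
\end{gather*}
and let $\rho=\frac12(\si^2)''$ in the sense of distributions. Our one
standing assumption is that $v(h)\to\infty$ as $h\downarrow0$. It says that
$G$ has no mean square derivative.

Let $\mu$ be the standard Gaussian measure, $\|\cdot\|$ the norm of
$L^2(\mu)$, and $H_j$ the orthonormal Hermite polynomials. For
$f\in L^2(\mu)$ put $a_j=a_j(f)=\int fH_j\,d\mu$. We study
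\begin{equation}\label{R}
R_{m,h}(f)=\int_a^bf(\GG_h(x))\,dx-\sum_{j=0}^m\Big(\frac h{\si(h)}\Big)^j
\frac{a_j}{\sqrt{j!}}\wick{(G')^j}(I_{[a,b]}).
\end{equation}
The Wick power $\wick{(G')^j}(g)$, also written $W_j(g)$, is the limit in
probability, when it exists, of
\begin{equation}\label{W}
W_{j,h}(g)=\int\wick{\Big(\frac{G(x+h)-G(x)}h\Big)^j}g(x)\,dx
=\sqrt{j!}\,v(h)^{j/2}\int H_j(\GG_h(x))g(x)\,dx .
\end{equation}

Marcus and Rosen \cite[Theorem 1.1]{MR1} proved that
$R_{m,h}(f)=o((h/\si(h))^m)$ in $L^2$ under the following conditions, which
we call (MR). The function $\si^2$ is regularly varying at zero with index
$\beta\in[1,2]$, is $o(h)$ there, and is twice differentiable off the
origin; $|\rho_h(x)|\le Cv(x)$ for $h\le x/8$; and for some $\zeta<1/m$ and
every $M$,
\begin{align}
|\rho(x)|&\le C_M|x|^{-\zeta},&& |x|\le M,\label{MRa}\\
|\rho(x+h)-\rho(x)|&\le C_M|h/x|\,|\rho(x)|,&& 4|h|\le|x|\le M.\label{MRb}
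\end{align}
Our first theorem determines exactly when the expansion holds.

\begin{theorem}\label{main}
For each integer $m\ge2$ the following are equivalent.
\begin{enumerate}
\item[(i)] For all $a<b$ the Wick powers in \eqref{R} exist and
\[
\sup_{\|f\|\le1}\big(ER_{m,h}^2(f)\big)^{1/2}=o\big((h/\si(h))^m\big).
\]
\item[(ii)] For all $a<b$, and for the two values $j=2$ and $j=m$, there is a
random variable $Z_j$ such that, in probability,
\[
\int_a^bH_j(\GG_h(x))\,dx=(h/\si(h))^jZ_j+o\big((h/\si(h))^m\big).
\]
\item[(iii)] $\displaystyle\int\frac{\nu^{*m}(d\la)}{1+\la^2}<\infty$ \ and \
$\displaystyle\int_{-1}^1(\rho-\rho_h)^2\,dx=o\big(v(h)^{2-m}\big)$.
\end{enumerate}
The same is true for $m=1$ if (iii) is replaced by
$\int_{-1}^1\rho_h^2\,dx=o(v(h))$.
\end{theorem}

Here $\nu^{*m}$ is the $m$-fold convolution of $\nu$. The first condition in
(iii) implies that $\rho\in L^2_{loc}$, so the second makes sense. When $\rho$
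has a little regularity the criterion becomes an integral test.

\begin{corollary}\label{cor}
The expansion of order $2$ holds if and only if $\rho\in L^2_{loc}$.

Suppose that on some interval $(-\de,\de)$ the distribution $\rho$ is an
integrable function, and that on $(0,\de)$ it is either decreasing, or locally
Lipschitz with
\begin{equation}\label{lip}
|\rho'(x)|\le C|\rho(x)|/x\qquad\mbox{a.e.}
\end{equation}
Then, for every $m\ge1$, the expansion of order $m$ holds if and only if
$|\rho|^m$ is integrable near the origin.
\end{corollary}

This contains \cite[Theorem 1.1]{MR1}, because \eqref{MRb} implies
\eqref{lip}. It also covers borderline cases such as
$\rho(x)=|x|^{-1/m}(\log1/|x|)^{-1}$ near zero, $m\ge2$, which \eqref{MRa}
excludes. For general $G$, local integrability of $|\rho|^3$ is neither
necessary nor sufficient for the expansion of order $3$; see Section
\ref{sec-ex}.

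\medskip
We next describe what is left when all the available terms have been
subtracted. For this we assume:
\begin{quote}
(H) $\rho$ is a locally integrable function that is locally Lipschitz on
$(0,\infty)$, is regularly varying at zero with index $-\al$, where
$0<\al<1$, and satisfies \eqref{lip} near zero.
\end{quote}
If (MR) holds with $m\ge1$ and $\beta<2$, then (H) holds with
$\al=2-\beta\le\zeta$; see Section \ref{sec-rem}. Under (H) we take the
continuous version of $G$, and {\it $m$ always denotes the largest integer
for which $\rho\in L^m_{loc}$}. Thus $m\al\le1\le(m+1)\al$. Put
\begin{gather*}
r(u)=\tfrac12(1-\al)(2-\al)|u|^{-\al},\\
r_1(u)=\int_0^1r(u+s)\,ds,\qquad r_2(u)=\int_0^1r_1(u-s)\,ds,\\
\kappa_j=\int_\R(r_2^j-2r_1^j+r^j)\,du\quad\mbox{if }j\al<1,\qquad
\kappa_j=\int_\R r_2^j\,du\quad\mbox{if }j\al>1.
\end{gather*}
When $p=1/\al$ is an integer put
\[
\gamma(h)=\frac2{v(h)^p}\int_h^1\rho^p\,dx\quad\mbox{if }m=p-1,\qquad
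\gamma(h)=\frac2{v(h)^p}\int_0^h\rho^p\,dx\quad\mbox{if }m=p.
\]
By Karamata's theorem \cite[Section 1.5]{BGT}, $\gamma(h)/h$ is slowly varying
and tends to infinity.

\begin{theorem}\label{clt}
Assume (H), and let $f\in L^2(\mu)$ have $a_j\ne0$ for some $j\ge2$. Set
$\Phi^2(h)=a_p^2\gamma(h)$ if $p=1/\al$ is an integer and $a_p\ne0$. Otherwise
set
\[
\Phi^2(h)=h\sum_{j\ge2,\ j\ne1/\al}a_j^2\kappa_j .
\]
Then $0<\Phi(h)<\infty$ for small $h$, and
$ER_{m,h}^2(f)\sim(b-a)\Phi^2(h)$. Take $a=0$ and regard $R_{m,h}(f)$ as a
process in $b\ge0$. Then the finite dimensional distributions of
$(G,R_{m,h}(f)/\Phi(h))$ converge to those of $(G,B)$, where $B$ is a
standard Brownian motion independent of $G$.
\end{theorem}

It follows that $R_{m,h}(f)/\Phi(h)$ has no limit in probability, so the
expansion cannot be continued. The chaoses of orders $2,\dots,m$ contribute
to the Gaussian limit, although each has already supplied a non-Gaussian term
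of the expansion.

\medskip
In \cite[Section 2]{MR2} Marcus and Rosen raise the question whether their
expansion holds almost surely, and they show that it does when $f$ is the
Hermite polynomial of top order. For $\beta<2$ the answer is yes, with one
null set for all $f$.

\begin{theorem}\label{as}
Assume (H) and let $a<b$. Almost surely, for every $\ep>0$,
\begin{equation}\label{asrate}
\sup_{\|f\|\le1}|R_{m,h}(f)|=o(h^{1/2-\ep})\qquad\mbox{as }h\downarrow0,
\end{equation}
where the supremum is over Borel functions. Consequently, if $j_0\al<1$, then
$\sup_{\|f\|\le1}|R_{j_0,h}(f)|=o((h/\si(h))^{j_0})$ almost surely.
\end{theorem}

Part of the assertion is that the integral in \eqref{R} converges absolutely,
for all small $h$ and all $f$ simultaneously. By Theorem \ref{clt} the
exponent $1/2$ cannot be increased. For $\beta=2$ the answer is no in
general, even for the constant term of the expansion.

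\begin{proposition}\label{counter}
There is a process $G$ with convex $\si^2$ that satisfies (MR) for every $m$,
with $\beta=2$, and a nonnegative $f\in L^2(\mu)$, such that
\[
\limsup_{h\downarrow0}\int_0^1f(\GG_h(x))\,dx=\infty\qquad a.s.
\]
\end{proposition}

For a single Wick power no condition is needed. We show in Theorem
\ref{wickas} that \eqref{W} converges almost surely whenever it converges in
probability. This removes the regularity hypotheses of
\cite[Theorem 1.1]{MR2}.

We write $A\approx B$ when $A/B$ lies between two positive constants. The
letters $C$ and $c$ denote positive constants that may change from line to
line.

\subsection{Motivation}

The expansion makes two different demands on $G$. Its last term must exist,
and each earlier term must be approached so quickly that the error does not
hide the last one. The conditions (MR) secure both through pointwise
estimates of $\rho$. Theorem \ref{main} shows that the second demand need
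only be checked in the second chaos. The reason is that $|\rho_h|\le v(h)$.
An $L^2$ bound on $\rho-\rho_h$ therefore limits the size of the set on which
$|\rho|$ exceeds $2v(h)$, and this controls all the other chaoses.

The almost sure problem has a different source of difficulty. A function in
$L^2(\mu)$ can be unbounded near every point, and as $h$ varies the local
maxima of $\GG_h$ sweep across its singularities. When $\beta<2$ the paths are
too rough to linger near a maximum. When $\beta=2$ they can look smooth over
long ranges of scales.

\medskip
Section \ref{sec-wick} deals with the Wick powers. Theorems \ref{main},
\ref{clt} and \ref{as} are proved in Sections \ref{sec-L2}, \ref{sec-rem} and
\ref{sec-as}. Section \ref{sec-ex} contains the examples, including
Proposition \ref{counter}.

\medskip
The limit theory of nonlinear Gaussian functionals goes back to Breuer and
Major \cite{BM}, Dobrushin and Major \cite{DM} and Taqqu \cite{T}; see
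\cite{CNN} for continuous time. Ho and Hsing \cite{HoH} obtain expansions for
long memory moving averages. Their terms depend on the sample size, whereas
the random coefficients in \eqref{R} do not depend on $h$. For Hermite
variations of fractional Brownian motion, Breton and Nourdin \cite{BN}
estimate the $L^2$ distance to the non-Gaussian limit. Theorem \ref{clt}
gives the limit law of the analogous error in our setting. We do not treat
tightness in that theorem; for recent results in the Breuer--Major setting
see \cite{MZ}.

Almost sure weak convergence of the occupation measure of $\GG_h$ is due to
Aza\"\i s and Wschebor \cite{AW}. Xu \cite{Xu} proves almost sure convergence
to a Wick power in any dimension, when the covariance is comparable to a power
and the Fourier transform of $f$ satisfies a summability condition. In
Section \ref{sec-as} we use Berman's Fourier method and his idea of local
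nondeterminism \cite{B}, with a grouping of points into clusters similar to
that in \cite{HX,Xu}.

\section{Wick powers of the generalized derivative}\label{sec-wick}

Let $\phi(\la)=(e^{i\la}-1)/(i\la)$ and $q=1-|\phi|^2$. Then $|\phi|\le1$ and
$q(\la)\approx1\wedge\la^2$. The function $\rho_h$ is the Fourier transform of
the finite measure $|\phi(h\la)|^2\nu(d\la)$. It is also the convolution of
$\rho$ with the probability density $h^{-2}(h-|x|)_+$. In particular
$|\rho_h|\le\rho_h(0)=v(h)$, and $\tau_h=\rho_h/v(h)$ is the covariance of
$\GG_h$.

Let $\HH$ be the real Hilbert space of those $e\in L^2(\nu)$ with
$e(-\la)=\overline{e(\la)}$. We denote by $\II_j$ the multiple Wiener--It\^o
integral on the symmetric part of $\HH^{\otimes j}$, normalized so that
\[
\II_1\big(e^{i\la x}\phi(h\la)\big)=\frac{G(x+h)-G(x)}h,\qquad
\II_j(e^{\otimes j})=\wick{\II_1(e)^j},
\]
and $E\II_j(F)^2=j!\int|F|^2\,d\nu^j$. Here $\nu^j$ is the product measure, and
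$\nu$ may have atoms. Within a fixed chaos all $L^p$ norms, $p<\infty$, are
equivalent, and convergence in probability implies convergence in $L^2$. For
these facts see \cite{J}.

For $\la\in\R^j$ write $S=\la_1+\dots+\la_j$ and
$P_h(\la)=\prod_i\phi(h\la_i)$. If $g$ is bounded with compact support and
$\hat g(\la)=\int e^{i\la x}g(x)\,dx$, then
\begin{equation}\label{kernel}
W_{j,h}(g)=\II_j\big(\hat g(S)P_h\big).
\end{equation}

\begin{theorem}\label{wickas}
$W_{j,h}(g)$ converges in probability as $h\downarrow0$ if and only if
$\int|\hat g|^2d\nu^{*j}<\infty$. In that case it converges to
$W_j(g)=\II_j(\hat g(S))$ both in $L^2$ and almost surely.
\end{theorem}

\Proof Since $|P_h|\le1$ and $P_h\to1$, everything except almost sure
convergence follows from \eqref{kernel}, Fatou's lemma and dominated
convergence.

For the rest we compare with a spectral truncation, as in Gaposhkin's work on
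the strong law \cite{Ga}. Let $L=\max_i|\la_i|$ and
$M_n=\II_j(\hat g(S)1_{\{L\le2^n\}})$. This is the conditional expectation of
$W_j(g)$ given all $\II_1(e)$ with $e$ supported in $[-2^n,2^n]$. Hence
$M_n\to W_j(g)$ almost surely.

For $k\in\mathbb Z$ let $\Sigma_k=\{2^{k-1}<L\le2^k\}$ and
$s_k=\int_{\Sigma_k}|\hat g(S)|^2d\nu^j$. For $h\in[2^{-n},2^{1-n}]$ write
\[
W_{j,h}(g)-M_n=\sum_kV_k(h),\qquad
V_k(h)=\II_j\big(\hat g(S)(P_h-1_{\{L\le2^n\}})1_{\Sigma_k}\big).
\]
We have $|P_h-1|\le ChL$, $|P_h|\le C/(hL)$ and $|h\,\partial_hP_h|\le C$.
Therefore $EV_k(h)^2\le C4^{-|k-n|}s_k$ and $E(hV_k'(h))^2\le Cs_k$. From
$\sup V_k^2\le V_k(2^{-n})^2+2\int|V_kV_k'|\,dh$ we get
$E\sup_hV_k^2\le C2^{-|k-n|}s_k$. Thus
\[
\sum_nE\sup_{2^{-n}\le h\le2^{1-n}}(W_{j,h}(g)-M_n)^2
\le C\sum_n\Big(\sum_k2^{-|k-n|/2}s_k^{1/2}\Big)^2\le C\sum_ks_k,
\]
which is finite. The suprema may be taken over rational $h$. Indeed the paths
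of $G$ are in $L^j_{loc}$, so $W_{j,h}(g)$ is continuous in $h>0$.\qed

The next lemma allows us to pass between $\nu$ and $\rho$.

\begin{lemma}\label{pars}
Let $k$ be an even continuous function, supported in $[-\de,\de]$, with
$\hat k\ge0$. Then
\begin{equation}\label{pars1}
\lim_{h\to0}\int k\rho_h^j\,dx=\sup_{h>0}\int k\rho_h^j\,dx
=\int\hat k\,d\nu^{*j}\le\infty .
\end{equation}
If $\rho\in L^j$ on a neighborhood of $[-\de,\de]$, then for $0\le l\le j$
\begin{equation}\label{pars2}
\int k\,\rho^{j-l}(\rho-\rho_h)^l\,dx
=\int\hat k(S)\prod_{i=1}^lq(h\la_i)\,d\nu^j .
\end{equation}
\end{lemma}

\Proof By Fubini's theorem
$\int k\rho_h^j\,dx=\int\hat k(S)|P_h|^2d\nu^j$, which gives \eqref{pars1}.
With the finite measure $|\phi(t\la)|^2\nu(d\la)$ in place of $\nu$,
\eqref{pars2} also follows from Fubini's theorem. Let $t\to0$. The left-hand
side converges because mollifications converge in $L^j$. The right-hand side
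converges because $1\ge|P_t|^2\to1$.\qed

We mostly use $k_\de(x)=(\de-|x|)_+^2$, for which
\begin{equation}\label{khat}
\hat k_\de(\la)=\frac{4(\de\la-\sin\de\la)}{\la^3}
\approx\frac{\de^3}{1+\de^2\la^2}
\end{equation}
with absolute constants. Denote by $(A_j)$ the condition
$\int(1+\la^2)^{-1}\nu^{*j}(d\la)<\infty$.

\begin{lemma}\label{Aj}
\begin{enumerate}
\item[(a)] $W_j(I_{[a,b]})$ exists for all $a<b$ if and only if $(A_j)$ holds.
\item[(b)] $(A_j)$ implies $(A_i)$ for $i<j$.
\item[(c)] If $\rho\in L^j$ near zero then $(A_j)$ holds. If $(A_2)$ holds
then $\rho\in L^2_{loc}$.
\item[(d)] For fixed $\de>0$ we have
$\int_{-\de}^\de\rho_h^2\,dx\approx\int_{-1}^1\rho_h^2\,dx$ uniformly in $h$.
Under $(A_2)$ the same holds for $\rho-\rho_h$.
\end{enumerate}
\end{lemma}

\Proof For $g=I_{[0,s]}$ we have $|\hat g(\la)|^2=2(1-\cos s\la)/\la^2$, so
$(A_j)$ is sufficient in (a). Conversely, if $\int|\hat g|^2d\nu^{*j}$ is
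finite for all $s$, it is bounded for $s$ in a set $E\subset(0,1)$ of positive
measure. The function $\int_E2(1-\cos s\la)\la^{-2}ds$ is continuous and
positive. By the Riemann--Lebesgue lemma it is asymptotic to $2|E|\la^{-2}$.
This gives $(A_j)$.

For (b), Fubini's theorem gives a $y$ with
$\int(1+(\la+y)^2)^{-1}\nu^{*i}(d\la)<\infty$. The first part of (c) follows
from \eqref{pars2} with $l=0$. For the second, \eqref{pars1} shows that
$\rho_h$ is bounded in $L^2$ on every bounded interval, and $\rho_h\to\rho$ as
distributions. For (d), note that $\hat k_\de\approx\hat k_{\de'}$ and
$k_\de\le\de^2I_{[-\de,\de]}\le k_{2\de}$. Apply Lemma \ref{pars} and its
proof with $j=2$. (This comparison is a device of Wiener.)\qed

When $W_1(g),\dots,W_m(g)$ exist we set
\[
Y_{j,h}(g)=\frac{W_{j,h}(g)-1_{\{j\le m\}}W_j(g)}{\sqrt{j!}\,v(h)^{j/2}} .
\]
These are orthogonal for different $j$, and
\begin{gather}
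R_{m,h}(f)=\sum_{j\ge1}a_jY_{j,h}(I_{[a,b]})\quad\mbox{in }L^2,\label{orth}\\
EY_{j,h}(g)^2=\iint\tau_h^j(x-y)g(x)g(y)\,dx\,dy,\qquad j>m.\label{high}
\end{gather}

\section{$L^2$ asymptotic expansion}\label{sec-L2}

\begin{lemma}\label{weak}
Let $m\ge2$ and assume (iii) of Theorem \ref{main}. For $M<\infty$ and
$1\le p<m$,
\begin{gather}
\int_{-M}^M|\rho|^p1_{\{|\rho|>t\}}\,dx=o(t^{p-m})\qquad
\mbox{as }t\to\infty,\label{w1}\\
\int_{-h}^h|\rho|^p\,dx=O(h^{1-p/m}),\qquad v(h)=O(h^{-1/m}),\label{w2}\\
\int_{-M}^M|\rho_h|^{m+1}\,dx=o(v(h)).\label{w3}
\end{gather}
\end{lemma}

\Proof The function $v$ is continuous and tends to infinity. So for large $t$
there is $h=h(t)\le1$ with $v(h)=t/2$, and $h(t)\to0$. Where $|\rho|>t$ we
have $|\rho-\rho_h|>t/2$. By Chebyshev's inequality and Lemma \ref{Aj}(d),
\[
|\{|x|\le M:|\rho(x)|>t\}|\le\frac4{t^2}\int_{-M}^M(\rho-\rho_h)^2dx=o(t^{-m}).
\]
Integration gives \eqref{w1}. Splitting at $t=h^{-1/m}$ gives the first part
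of \eqref{w2}. The second part follows because
$v(h)\le h^{-1}\int_{-h}^h|\rho|\,dx$.

By Jensen's inequality and \eqref{w1}, uniformly in $h\le1$,
\[
|\{|x|\le M:|\rho_h(x)|>2t\}|
\le\frac1t\int_{-M-1}^{M+1}(|\rho|-t)_+\,dx=o(t^{-m}).
\]
Since $|\rho_h|\le v(h)$, the integral in \eqref{w3} equals
\[
(m+1)\int_0^{v(h)}t^m\,|\{|x|\le M:|\rho_h(x)|>t\}|\,dt=o(v(h)).
\]
\qed

\begin{lemma}\label{low}
Under the same hypotheses, for $g=I_{[a,b]}$ and $1\le j\le m$,
\[
E(W_{j,h}(g)-W_j(g))^2=o\big(v(h)^{j-m}\big).
\]
\end{lemma}

\Proof The Wick powers exist by Lemma \ref{Aj}, and the case $j=m$ is Theorem
\ref{wickas}. Let $j<m$. We claim that
\begin{equation}\label{point}
|P_h-1|^2\le C\Big(1\wedge h^2S^2+\sum_{i\ne l}q(h\la_i)q(h\la_l)\Big).
\end{equation}
Suppose that $|\la_1|\ge|\la_2|\ge\cdots$. The real number
$e^{-i\la/2}\phi(\la)$ differs from $1$ by at most $Cq(\la)$. Hence
$|P_h-1|\le|e^{ihS/2}-1|+Cq(h\la_1)$. If $j\ge2$ and
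$|\la_2|\ge|\la_1|/(2j)$, then $q(h\la_1)\le Cq(h\la_2)$. Otherwise
$|S|\ge|\la_1|/2$, and $q(h\la_1)^2\le C(1\wedge h^2S^2)$. This proves
\eqref{point}.

By \eqref{khat} we have $|\hat g|^2\le C\hat k_1$ and
$|\hat g(S)|^2(1\wedge h^2S^2)\le Ch^{-1}\hat k_h(S)$. Also
$\rho\in L^j_{loc}$ by \eqref{w1}. Therefore \eqref{kernel}, \eqref{point} and
\eqref{pars2} give
\[
E(W_{j,h}(g)-W_j(g))^2\le Ch\int_{-h}^h|\rho|^j\,dx
+C\int_{-1}^1|\rho|^{j-2}(\rho-\rho_h)^2\,dx,
\]
where the last term is absent if $j=1$. By \eqref{w2} the first term is
$O(h^{2-j/m})=O(hv(h)^{j-m})$. In the last integral, the set where
$|\rho|\le v(h)$ contributes $v(h)^{j-2}o(v(h)^{2-m})$, by (iii). On the
complement $|\rho-\rho_h|\le2|\rho|$, and the contribution is
$o(v(h)^{j-m})$ by \eqref{w1}.\qed

\Proofof{Theorem \ref{main}} Clearly (i) implies (ii).

Let $m\ge2$ and assume (ii). The case $j=m$ says that $W_m(I_{[a,b]})$ exists
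for all $a<b$. So $(A_m)$ holds and $\rho\in L^2_{loc}$. The case $j=2$, with
$g=I_{[0,2]}$, says that $v(h)^{(m-2)/2}(W_{2,h}(g)-W_2(g))\to0$ in
probability, hence in $L^2$. For $i=1,2$ we have
$|P_h-1|\ge1-|\phi(h\la_i)|\ge q(h\la_i)/2$. Since $|\hat g|^2$ is the Fourier
transform of $(2-|x|)_+$, \eqref{pars2} gives
\begin{align*}
E(W_{2,h}(g)-W_2(g))^2&\ge\frac12\int|\hat g(S)|^2q(h\la_1)q(h\la_2)\,d\nu^2\\
&=\frac12\int(2-|x|)_+(\rho-\rho_h)^2\,dx .
\end{align*}
This proves (iii).

Now assume (iii). For $j\le m$, Lemma \ref{low} gives
$EY_{j,h}(I_{[a,b]})^2=o(v(h)^{-m})$. By \eqref{high} and \eqref{w3}, and
because $|\tau_h|\le1$,
\begin{equation}\label{tail}
\sup_{j>m}EY_{j,h}(I_{[a,b]})^2\le\frac{b-a}{v(h)^{m+1}}
\int_{a-b}^{b-a}|\rho_h|^{m+1}dx=o(v(h)^{-m}).
\end{equation}
Thus (i) follows from \eqref{orth}.

Finally let $m=1$. The case $j=2$ of (ii), on $[0,2]$, gives
$v(h)^{-2}\int(2-|x|)_+\rho_h^2\,dx=o(1/v(h))$, which implies the stated
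condition. Conversely, that condition and Lemma \ref{Aj}(d) give
\eqref{tail}. Since $(A_1)$ always holds, Theorem \ref{wickas} takes care of
the term $j=1$.\qed

\Proofof{Corollary \ref{cor}} The first statement follows from Lemma
\ref{Aj}(c), since $\rho_h\to\rho$ in $L^2_{loc}$ when $\rho\in L^2_{loc}$.

In the second, the $\rho_h$ are uniformly integrable near zero and bounded by
$v(h)$. So $\int\rho_h^2\,dx=o(v(h))$ there, which settles $m=1$. Let
$m\ge2$. Under \eqref{lip}, Gronwall's inequality shows that $\rho$ has
constant sign on $(0,\de)$, and the sign is positive because $v>0$. In both
cases, then, $\rho$ is bounded below near zero. If $(A_m)$ holds,
\eqref{pars1} and Fatou's lemma show that $|\rho|^m$ is integrable near zero.

Conversely, suppose that $\rho\in L^m(-\de,\de)$, after decreasing $\de$. We
may assume $m\ge3$. Then $(A_m)$ holds, and $v(h)=o(h^{-1/m})$ by H\"older's
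inequality. It suffices to show that
\begin{equation}\label{besov}
\int_0^{\de/2}(\rho-\rho_h)^2\,dx=O(h^{1-2/m}).
\end{equation}
The integral over $(0,2h)$ is at most
$C\int_0^{3h}\rho^2\,dx=O(h^{1-2/m})$. Let $2h\le x\le\de/2$. Under
\eqref{lip} we have $|\rho-\rho_h|(x)\le Ch\rho(x)/x$, and H\"older's
inequality gives \eqref{besov}. If $\rho$ is decreasing, then
$|\rho-\rho_h|(x)\le\rho(x-h)-\rho(x+h)$. This is at most $C\rho(h)$, and its
integral is at most $Ch\rho(h)$. Since $\rho(h)=O(h^{-1/m})$ we again get
\eqref{besov}.\qed

\section{The remainder}\label{sec-rem}

We first check that (MR), with $m\ge1$ and $\beta<2$, implies (H). By
\eqref{MRa}, $v(h)=O(h^{-\zeta})$, so $2-\beta\le\zeta<1$. We have
$|\rho|\le Cv$, and \eqref{MRb} gives \eqref{lip}. The functions
$\si^2(hu)/\si^2(h)$ converge to $u^\beta$, and their second derivatives
$2\rho(hu)/v(h)$ are uniformly bounded and uniformly Lipschitz on $[1,2]$. So
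the second derivatives converge too, and
$\rho(h)\sim\frac12\beta(\beta-1)v(h)$.

In this section and the next we assume (H) and put $\beta=2-\al$. By
Karamata's theorem and Potter's bounds \cite[Section 1.5]{BGT},
$\rho(hu)/v(h)\to r(u)$ for $u\ne0$. Moreover, for fixed $\eta>0$ and $M$, all
small $h$, and a.e.\ $u$ with $|u|\le M/h$,
\begin{equation}\label{potter}
|\rho(hu)|+|hu\,\rho'(hu)|\le Cv(h)\max\big(|u|^{-\al-\eta},|u|^{-\al+\eta}\big).
\end{equation}
In particular, for small $\eta$,
\begin{equation}\label{tau}
|\tau_h(x)|\le C(1+|x|/h)^{-\al+\eta},\qquad|x|\le M.
\end{equation}
Fix a step function $g$ with compact support, and let $M$ exceed the diameter
of the support. We write $\|\cdot\|_1$ for the norm of $L^1(-M,M)$.

Let $\rho_h^+(x)=h^{-1}\int_0^h\rho(x+s)\,ds$. Define $\Delta_{j,h}=\tau_h^j$
for $j>m$, and
\[
\Delta_{j,h}(x)=v(h)^{-j}\big(\rho_h^j(x)-\rho_h^+(x)^j-\rho_h^+(-x)^j
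+\rho^j(x)\big),\qquad j\le m.
\]
As in \cite[Lemma 4.2]{MR1},
\begin{equation}\label{Delta}
EY_{j,h}(g)^2=\int\Delta_{j,h}(x)\Big(\int g(x+y)g(y)\,dy\Big)dx .
\end{equation}
For $j\le m$ this follows by computing $E(W_{j,h}(g)-W_{j,t}(g))^2$ and letting
$t\to0$, which is legitimate because $\rho\in L^j_{loc}$.

\begin{lemma}\label{var}
If $j\al\ne1$, then $\|\Delta_{j,h}\|_1=O(h)$ and
$h^{-1}EY_{j,h}(g)^2\to\kappa_j\int g^2$. Here $\kappa_1=0$, and $\kappa_j>0$
for $j\ge2$. If $j\al=1$, then $EY_{j,h}(g)^2/\gamma(h)\to\int g^2$.
\end{lemma}

\Proof By \eqref{potter}, the functions $\rho(hu)/v(h)$, $\rho_h^+(hu)/v(h)$
and $\tau_h(hu)$ converge to $r$, $r_1$ and $r_2$, and the last two are
uniformly bounded. For $2\le|u|\le M/h$ all three are $O(|u|^{-\al+\eta})$,
and their differences are $O(|u|^{-1-\al+\eta})$. So, for small $\eta$ and
$j\al\ne1$, the functions $\Delta_{j,h}(hu)$ have a common integrable majorant
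on $|u|\le M/h$. The first assertion follows from \eqref{Delta} and dominated
convergence.

Let $j\al=1$. The same estimates show that $\Delta_{j,h}$ differs by $O(h)$,
in the norm $\|\cdot\|_1$, from
\[
v(h)^{-j}\rho^j1_{\{|x|>h\}}\quad\mbox{if }j=m+1,\qquad
v(h)^{-j}\rho^j1_{\{|x|\le h\}}\quad\mbox{if }j=m.
\]
After division by $\gamma(h)$, either function converges to the unit mass at
zero. Since $h=o(\gamma(h))$, the last assertion follows.

Next, for $g=I_{[0,1]}$,
\[
W_{1,h}(g)-W_1(g)=\frac1h\int_0^h\big(G(1+s)-G(1)-G(s)\big)ds .
\]
Hence $EY_{1,h}(g)^2=O(h^2)$ and $\kappa_1=0$. If $j\al>1$, then $\kappa_j>0$
because $r_2>0$. If $2\le j<1/\al$, we may compute $\kappa_j$ using fractional
Brownian motion, for which $v(h)=h^{-\al}$ and
$\nu(d\la)=c|\la|^{\al-1}d\la$. On the set where
$\la_1,\dots,\la_{j-1}\in[1/h,2/h]$ and $|S|\le1$ we have
$|\hat g(S)(P_h-1)|\ge c$. This set has $\nu^j$-measure at least
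$ch^{1-j\al}$. Therefore $EY_{j,h}(g)^2\ge ch$.\qed

Write $Y_{j,h}(g)=\II_j(F)/\sqrt{j!}$. Let $\gamma_j(h)=\gamma(h)$ if
$j\al=1$, and $\gamma_j(h)=h$ otherwise. As usual, $F\otimes_lF$ denotes the
contraction over $l$ variables.

\begin{lemma}\label{contr}
For $1\le l<j$, the Hilbert space norm of $F\otimes_lF$ is $o(\gamma_j(h))$.
\end{lemma}

\Proof Let $N(F)$ be the operator norm of $F$, regarded as a bilinear form on
$\HH^{\otimes l}\times\HH^{\otimes(j-l)}$. The norm of $F\otimes_lF$ is at most
$N(F)$ times the norm of $F$. By Lemma \ref{var} it suffices to show that
$N(F)^2=o(\gamma_j(h))$.

Suppose that $u_x$ and $\tilde u_x$ are continuous curves in these two spaces,
with $\langle u_x,u_y\rangle=A(x-y)$ and
$\langle\tilde u_x,\tilde u_y\rangle=\tilde A(x-y)$. By Young's inequality, the
map $\psi\mapsto\int\psi(x)u_x\,dx$, on $L^2$ of the support of $g$, has norm
at most $\|A\|_1^{1/2}$. The same bound holds for its adjoint. The
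Cauchy--Schwarz inequality then gives
\begin{equation}\label{schur}
N\Big(\int g(x)\,u_x\otimes\tilde u_x\,dx\Big)^2
\le\|g\|_\infty^2\|A\|_1\|\tilde A\|_1 .
\end{equation}

Let $e_x\in\HH$ be given by $\II_1(e_x)=\GG_h(x)$. If $j>m$ then
$F=\int g(x)e_x^{\otimes j}dx$, so
$N(F)^2\le C\|\tau_h^l\|_1\|\tau_h^{j-l}\|_1$. We have
$\|\tau_h^i\|_1\le Cv(h)^{-i}$ for $i\le m$. By \eqref{tau},
$\|\tau_h^i\|_1\le Ch^{1-\al/2}$ for $i>m$. If $l$ or $j-l$ exceeds $m$, then
$N(F)^2\le Ch^{1-\al/2}/v(h)=o(h)$. Otherwise $N(F)^2\le Cv(h)^{-j}$. This is
$o(h)$ when $j\al>1$. When $j\al=1$ it is $o(\gamma(h))$, because
$\int_h^1\rho^j\,dx\to\infty$.

If $j\le m$, let $\II_1(d_x)=v(h)^{-1/2}(G(x+t)-G(x))/t$. Then $F$ is the
limit, as $t\to0$, of $\int g(x)(e_x^{\otimes j}-d_x^{\otimes j})\,dx$. Write
\[
e_x^{\otimes j}-d_x^{\otimes j}
=(e_x^{\otimes l}-d_x^{\otimes l})\otimes e_x^{\otimes(j-l)}
+d_x^{\otimes l}\otimes(e_x^{\otimes(j-l)}-d_x^{\otimes(j-l)}).
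\]
Apply \eqref{schur} to each term and let $t\to0$. Using Lemma \ref{var} we get
\[
N(F)^2\le C\big(\|\Delta_{l,h}\|_1v(h)^{l-j}
+v(h)^{-l}\|\Delta_{j-l,h}\|_1\big)\le Ch/v(h)=o(h).
\]
\qed

\Proofof{Theorem \ref{clt}} By \eqref{high} and \eqref{tau},
$EY_{j,h}(g)^2\le Ch$ uniformly in $j\ge m+2$. So in
$\sum_ja_jY_{j,h}(g)/\Phi(h)$ the terms with $j>N$ are small in $L^2$,
uniformly in small $h$, when $N$ is large. The assertions about $\Phi$ and the
variance now follow from Lemma \ref{var}, which also shows that the term $j=1$
is negligible.

We use the theorems of Nualart--Peccati and Peccati--Tudor
\cite[Theorems 5.2.7 and 6.2.3]{NP}. They state that a vector of multiple
integrals of fixed orders converges in law to a Gaussian vector if its
covariance matrix converges and, for each component of order $j$, the
contractions over $1,\dots,j-1$ variables tend to zero. By Lemmas \ref{var}
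and \ref{contr} this applies to the vector formed by
$Y_{j,h}(g)/\gamma_j(h)^{1/2}$, $2\le j\le N$, and finitely many values of $G$.
Different chaoses are uncorrelated, so their limits are independent. Hence
$\sum_ja_jY_{j,h}(g)/\Phi(h)$ converges in law, jointly with $G$, to an
$N(0,\int g^2)$ variable independent of $G$. Since $g$ is an arbitrary step
function, the Cram\'er--Wold device completes the proof.\qed

\section{Almost sure asymptotic expansion}\label{sec-as}

Fix $a<b$ and a small $\ep>0$. Let $t$ run through small negative powers of
$2$, and let $h\in[t,2t]$. Constants may depend on $\ep$, but not on $t$, $h$
or $\xi$. Put $U=((2+\ep)\log1/t)^{1/2}$. Choose a smooth function $\chi$,
$0\le\chi\le1$, that equals $1$ on $[-U,U]$, vanishes off $[-U-1,U+1]$, and has
each derivative bounded independently of $t$. Set $w(u)=\chi(u)e^{u^2/4}$. For
small $t$ and every $N$,
\begin{equation}\label{wbounds}
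\|w\|_\infty^2\le t^{-1-\ep},\qquad\|w'\|_\infty\le Ct^{-1},\qquad
|\hat w(z)|\le C_Nt^{-1}(1+|z|)^{-N}.
\end{equation}
Define
\[
f_\xi(u)=w(u)e^{i\xi u},\qquad F_h(\xi)=\int_a^bf_\xi(\GG_h(x))\,dx,\qquad
\Gamma_h(\xi)=R_{m,h}(f_\xi).
\]
We estimate $\Gamma_h$ in $L^2(d\xi)$. The next two lemmas treat high and low
frequencies.

\begin{lemma}\label{hf}
Fix $1<\theta<2/\beta$ and an integer $n\ge1$. For small $t$ and
$|\xi|\ge t^{-\ep}$,
\[
E|F_h(\xi)|^{2n}\le C\big(t^{1-3\ep}|\xi|^{-\theta}\big)^n .
\]
\end{lemma}

\Proof The moment is the integral over $[a,b]^{2n}$ of
\[
Q(x)=E\prod_{k=1}^{2n}w(\GG_h(x_k))\exp\big((-1)^ki\xi\GG_h(x_k)\big).
\]
Let $d=t|\xi|^{-\theta}$. Form a graph on $\{1,\dots,2n\}$ by joining $k\ne l$
when $x_k-x_l$ is within $d$ of one of $0,h,-h$.

\smallskip
{\it Suppose that some vertex $k$ is isolated.} Then $x_k$ is at distance more
than $d$ from the other $4n-1$ points of the form $x_l$ or $x_l+h$. Let
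$c_1,\dots,c_{2n}$ be real numbers with $|\xi|/2\le|c_l|\le3|\xi|/2$, and let
$X=\sum_lc_l(G(x_l+h)-G(x_l))$. For a large constant $A$ put $s=d/A$ and
$V=G(x_k+s)+G(x_k-s)-2G(x_k)$. Then
\[
EXV=\si^2(s)\sum_lc_l\big(\tau_s(x_l-x_k)-\tau_s(x_l+h-x_k)\big).
\]
One term of the sum is $c_k\tau_s(0)=c_k$. By \eqref{tau} each of the others
is at most $C|c_k|A^{-\al/2}$ in absolute value. For large $A$ we therefore
have $|EXV|\ge|c_k|\si^2(s)/2$. Since $EV^2\le4\si^2(s)$, it follows that
$EX^2\ge c_k^2\si^2(s)/16$. Choose $\beta'\in(\beta,2/\theta)$. By Potter's
bounds,
\[
E\Big(\sum_lc_l\GG_h(x_l)\Big)^2\ge c\,\xi^2(d/t)^{\beta'}
=c|\xi|^{2-\theta\beta'} .
\]
Now express each factor $w$ in $Q$ by Fourier inversion. When all the $2n$
Fourier variables are at most $|\xi|/2$ in absolute value, the last estimate
applies. Elsewhere we use \eqref{wbounds}. For every $N$ this gives
\[
|Q(x)|\le C_Nt^{-2n}\big(\exp(-c|\xi|^{2-\theta\beta'})+|\xi|^{-N}\big).
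\]
Since $1/t\le|\xi|^{1/\ep}$, this is below the required bound when $N$ is
large.

\smallskip
{\it Suppose that no vertex is isolated.} The graph then has $n_1\le n$
components. Form a larger graph by joining $k$ and $l$ when
$|x_k-x_l|\le t^{1-\ep}$. It has $n_2\le n_1$ components, each with at least
two vertices. By choosing a spanning forest we see that the set of $x$ with a
given pair of graphs has measure at most $Cd^{2n-n_1}t^{(1-\ep)(n_1-n_2)}$.

In each component of the larger graph keep two of the factors $w$, bound their
product by half the sum of their squares, and bound the other factors by
$\|w\|_\infty$. We obtain
\[
|Q(x)|\le t^{-(1+\ep)(n-n_2)}\max E\prod_{k=1}^{n_2}w^2(\GG_h(y_k)),
\]
where the maximum is over points $y_k\in[a,b]$ at mutual distances greater
than $t^{1-\ep}$. By \eqref{tau} the correlations of the $\GG_h(y_k)$ are
$O(t^{\ep\al/2})=o(U^{-2})$. So on $[-U-1,U+1]^{n_2}$ their joint density is
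at most $C$ times the standard Gaussian density. The last expectation is
therefore at most $CU^{n_2}$. Since $d\le t$, the contribution of these
configurations is at most
\[
Cd^n\,t^{n-n_1}t^{(1-\ep)(n_1-n_2)}t^{-(1+\ep)(n-n_2)}U^{n_2}
\le Cd^nt^{-3\ep n}.
\]
\qed

By a {\it grid} we mean the set of endpoints obtained by dividing $[t,2t]$
into $2^L$ equal parts.

\begin{lemma}\label{lf}
Fix $A$. For small $t$, every grid $T$ with at most $t^{-A}$ points, and every
$f\in C^1_c(\R)$,
\[
E\max_{h\in T}|R_{m,h}(f)|^2\le Ct^{1-\ep}\big(\|f\|^2+\|f'\|^2\big).
\]
\end{lemma}

\Proof We may take $f$ real. Write $Y_{j,h}=Y_{j,h}(I_{[a,b]})$. By Lemma
\ref{var}, \eqref{high} and \eqref{tau}, $EY_{j,h}^2\le Ct^{1-\ep/2}$ uniformly
in $j$. For $j\le m$, the equivalence of moments gives
$E\max_TY_{j,h}^2\le C_n|T|^{1/n}t^{1-\ep/2}$ for every $n$, which suffices.

It remains to treat $Z_h=\sum_{j>m}a_jY_{j,h}$. For $h,h'\in[t,2t]$ let
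\[
\tau_{h,h'}(x)=E\GG_h(x)\GG_{h'}(0)
=\frac1{\si(h)\si(h')}\int_0^h\!\!\int_0^{h'}\rho(x+s-s')\,ds'\,ds,
\]
and let $\omega(x)=(1+|x|/t)^{-\al+\eta}$. By \eqref{potter}, for
$|x|\le b-a$,
\[
\int_0^h|\rho(x+s-h')|\,ds\le Ctv(t)\omega(x),\qquad
\frac{\si'(h')}{\si(h')}=\frac1{\si^2(h')}\int_0^{h'}\rho\,ds=O(1/t).
\]
Hence $|\tau_{h,h'}|\le1\wedge C\omega$ and
$|\partial_{h'}\tau_{h,h'}|\le C\omega/t$. For $j>m$ it follows that
$|\partial_{h'}\tau_{h,h'}^j|\le Cj\omega^{m+1}/t$. Because $(m+1)\al\ge1$, the
integral of $\omega^{m+1}$ over $|x|\le b-a$ is at most $Ct^{1-\ep/2}$ when
$\eta$ is small. Thus
\begin{align*}
E(Y_{j,h}-Y_{j,h'})^2&=\int_a^b\!\!\int_a^b
\big(\tau_{h,h}^j-\tau_{h,h'}^j+\tau_{h',h'}^j-\tau_{h',h}^j\big)(x-y)\,dx\,dy\\
&\le Cjt^{-\ep/2}|h-h'| .
\end{align*}
Since $\sum ja_j^2=\|f'\|^2$, we get
$E(Z_h-Z_{h'})^2\le Ct^{-\ep/2}|h-h'|\,\|f'\|^2$.

We finish with the Rademacher--Menshov argument. For $h\in T$, the difference
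$Z_h-Z_t$ is a sum of increments over dyadic subintervals of $[t,2t]$, at most
one from each of $L+1$ generations. In each generation the sum of the squares
of all the increments has mean at most $Ct^{1-\ep/2}\|f'\|^2$. So
$E\max_T(Z_h-Z_t)^2\le C(L+1)^2t^{1-\ep/2}\|f'\|^2$, and $L=O(\log1/t)$.\qed

\Proofof{Theorem \ref{as}} We first show that
\begin{equation}\label{goal}
E\int_\R\sup_{t\le h\le2t}|\Gamma_h(\xi)|^2\,d\xi\le Ct^{1-5\ep}.
\end{equation}
The derivatives of $wH_j\,d\mu/du$ are bounded in $L^1(du)$ uniformly in $t$.
Hence, for $j\le m$,
\begin{equation}\label{coef}
|a_j(f_\xi)|\le C_N(1+|\xi|)^{-N}.
\end{equation}
Since $\beta>1$, the paths of $G$ are H\"older continuous of order $1/2$ on
$[a,b+1]$, with a square integrable constant. Also $\si(h)\ge t$ and
$|\si(h)-\si(h')|\le\si(|h-h'|)\le|h-h'|^{1/2}$. With \eqref{wbounds} and
\eqref{coef} this gives
\[
|\Gamma_h(\xi)-\Gamma_{h'}(\xi)|\le Kt^{-3}(1+|\xi|)|h-h'|^{1/2},
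\]
where $K\in L^2$ does not depend on $t$ or $\xi$. In \eqref{goal} we may
therefore replace the supremum by the maximum over a grid $T_\xi$ of mesh
$\approx t^8(1+|\xi|)^{-4}$. The error in $\Gamma_h(\xi)$ is at most
$CKt(1+|\xi|)^{-1}$.

For $|\xi|\le t^{-\ep}$ we have
$\|f_\xi\|^2+\|f_\xi'\|^2\le CU(U^2+\xi^2)\le Ct^{-3\ep}$. By Lemma \ref{lf}
this range contributes at most $Ct^{1-5\ep}$. For $|\xi|>t^{-\ep}$,
\eqref{coef} shows that we may replace $\Gamma_h$ by $F_h$. Here
$|T_\xi|\le C|\xi|^{A}$ with $A=4+7/\ep$, so Lemma \ref{hf} gives
\[
E\max_{h\in T_\xi}|F_h(\xi)|^2\le Ct^{1-3\ep}|\xi|^{A/n-\theta}.
\]
This is integrable if $n$ is chosen so that $\theta-A/n>1$. Thus \eqref{goal}
holds. By the Borel--Cantelli lemma, almost surely, for all small $t$,
\begin{equation}\label{event1}
\sup_{t\le h\le2t}\int|\Gamma_h(\xi)|^2\,d\xi\le t^{1-6\ep}.
\end{equation}

Next cover $[a,b]\times[t,2t]$ by $O(1/t)$ squares of side $t$. On each of them
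Potter's bounds give
$E(\GG_h(x)-\GG_{h'}(x'))^2\le C(|x-x'|+|h-h'|)/t$. By Dudley's entropy bound
and Borell's inequality, $|\GG_h(x)|$ exceeds $U$ somewhere on a given square
with probability at most $2e^{-(U-C)^2/2}\le t^{1+\ep/4}$. So almost surely,
for all small $t$,
\begin{equation}\label{event2}
|\GG_h(x)|\le U,\qquad a\le x\le b,\quad t\le h\le2t.
\end{equation}

Fix a path for which \eqref{event1} and \eqref{event2} hold. The functional
$\psi\mapsto R_{m,h}(w\psi)$ is integration against a finite signed measure,
namely $w$ times the occupation measure of $\GG_h$, less a smooth function with
compact support. Its Fourier transform is $\Gamma_h$. By Plancherel's theorem
the measure has a density, of norm at most $t^{1/2-3\ep}$ in $L^2(du)$. If $f$
is Borel and $\|f\|\le1$, then $\psi=fe^{-u^2/4}$ has norm at most $C$ in
$L^2(du)$, and $w\psi=\chi f$. Hence the integral in $R_{m,h}(\chi f)$
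converges absolutely, and $|R_{m,h}(\chi f)|\le Ct^{1/2-3\ep}$.

By \eqref{event2}, $(\chi f)(\GG_h(x))=f(\GG_h(x))$ on $[a,b]$. For $j\le m$,
\[
|a_j(f)-a_j(\chi f)|\le\|H_j1_{\{|u|>U\}}\|\le Ct^{1/2}.
\]
So $R_{m,h}(f)-R_{m,h}(\chi f)=O(t^{1/2})$ uniformly in $f$. Letting
$\ep\downarrow0$ along a sequence gives \eqref{asrate}. The last statement of
the theorem follows because $h/\si(h)=h^{\al/2+o(1)}$.\qed

\section{Examples}\label{sec-ex}

\Proofof{Proposition \ref{counter}} Let $\xi_1,\xi_2,\dots$ be independent
smooth stationary Gaussian processes with covariance $e^{-x^2/2}$. Let $N_1=1$
and $N_{k+1}\ge2N_k$, and set
\[
G_k(x)=\int_0^x\xi_k(N_ky)\,dy,\qquad G=\sum_kG_k .
\]
Since $E(G_k(x)-G_k(y))^2\le C|x-y|/N_k$, Dudley's bound gives
$E\sup_{[0,2]}|G_k|\le CN_k^{-1/2}$, and similarly on any bounded interval. So
the series converges locally uniformly.

Here $\rho(x)=\sum_ke^{-N_k^2x^2/2}$. On $(0,\infty)$ it is positive and
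decreasing, it tends to infinity at zero, and $|\rho'(x)|\le C/x$. Hence $\rho$
is slowly varying at zero and $v\sim\rho$. Also \eqref{MRa} holds for every
$\zeta>0$, and \eqref{MRb} holds. Finally
$\rho_h(x)\le\rho(7x/8)\le Cv(x)$ for $h\le x/8$. Thus (MR) holds for every
$m$, however the $N_k$ are chosen.

Let $\vartheta(u)=|u|^{-1/2}(\log1/|u|)^{-1}$ for $0<|u|<e^{-2}$, with
$\vartheta(0)=\infty$ and $\vartheta=0$ elsewhere. Then
$\vartheta\in L^2(du)$, but $\int\vartheta(Cx^2)\,dx$ diverges at zero.
Enumerate the rationals as $u_1,u_2,\dots$ and put
$f(u)=\sum_i2^{-i}\vartheta(u-u_i)$. This function is lower semicontinuous and
belongs to $L^2(\mu)$.

We choose the $N_k$ inductively. Let $G^{(k)}=G_1+\dots+G_k$, with increments
variance $\si_k^2$ and normalized increments $\GG_h^{(k)}$. Let $E_k$ be the
event that the maximum of $(G^{(k)})'$ over $[0,1]$ exceeds its values at $0$
and $1$. These two values are $N(0,k)$, while by ergodicity the maximum tends
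to infinity with $N_k$. So for $k\ge2$ we can require that
$P(E_k)>1-2^{-k}$. On $E_k$, for all small $h$, the maximum $M(h)$ of
$\GG_h^{(k)}$ over $[0,1]$ is attained at an interior point.

A continuous Gaussian process on a compact metric space, whose increments all
have positive variance, almost surely attains its maximum at only one point
\cite[Lemma 2.6]{KP}. This applies to $\GG_h^{(k)}(x)$ on
$[0,1]\times\{h_1,h_2\}$, since the spectral measure of $G^{(k)}$ has a
positive density. Hence, almost surely, the continuous function $M$ takes
distinct values at distinct rational points. It therefore takes rational
values at arbitrarily small $h$. So almost surely on $E_k$ there are $h<1/k$,
$x_0\in(0,1)$ and $i$ with $|\GG_h^{(k)}(x)-u_i|\le C(x-x_0)^2$ near $x_0$. For
this $h$ we have $\int_0^1f(\GG_h^{(k)}(x))\,dx=\infty$.

By Fatou's lemma, the quantity
\[
\Psi_k(G,\si)=\sup_{0<h<1/k}\int_0^1f\Big(\frac{G(x+h)-G(x)}{\si(h)}\Big)dx
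\]
is lower semicontinuous in $(G,\si)$, for uniform convergence on $[0,2]$. So
there is a constant $\de_k>0$ such that, with probability at least
$1-2^{1-k}$, we have $\Psi_k>k$ at every pair within $\de_k$ of
$(G^{(k)},\si_k)$. Take $N_{k+1}$ so large that, whatever the later choices,
$(G,\si)$ is within $\de_k$ of $(G^{(k)},\si_k)$ with probability at least
$1-2^{-k}$. By the Borel--Cantelli lemma, $\Psi_k(G,\si)>k$ for all large $k$,
almost surely. This is the assertion.

The conclusion holds for every Borel version of $f$, in particular for a finite
one. Indeed, the set of $h$ for which the integral exceeds $k$ is open. By
Fubini's theorem, changing $f$ on a null set almost surely changes the integral
only for a null set of $h$.\qed

The last two examples show that condition (iii) of Theorem \ref{main} cannot
be replaced by local integrability of $|\rho|^m$.

\begin{example}{\rm
Let $\nu$ be the spectral measure of fractional Brownian motion with
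$\si^2(h)=h^\beta$, $1<\beta<2$, plus atoms of mass $k^{-2}$ at $\pm2^k$,
$k\ge1$. Then $\rho$ is $c|x|^{\beta-2}$ plus a bounded continuous function. So
\eqref{MRa} holds with $\zeta=2-\beta$, which may be as small as we please. For
$h=2^{-k}$, the point $(2^k,-2^k)$ in \eqref{pars2} shows that
$\int_{-1}^1(\rho-\rho_h)^2dx\ge ck^{-4}$, whereas $v(h)\ge2^{k(2-\beta)}$. Thus
the expansion of order $3$ fails.
}\end{example}

\begin{example}{\rm
Let $\varphi$ be a smooth even probability density supported in
$2\le|\la|\le3$. Put $N_k=10^{k^2}$ and $c_k=(N_k/k)^{1/3}$. Let
$\nu=\sum\nu_k$, where $\nu_k$ has density $c_kN_k^{-1}\varphi(\la/N_k)$. Then
$\rho(x)=\sum c_k\hat\varphi(N_kx)$. On $1/8\le N_kx\le1/4$ the $k$-th term is
at least $c_k/2$, and the others add up to $o(c_k)$. Since
$\sum c_k^3/N_k=\infty$, $|\rho|^3$ is not integrable near zero.

Nevertheless the expansion of order $3$ holds. Consider the integral of
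$(1+\la^2)^{-1}$ with respect to $\nu_i*\nu_j*\nu_k$, where $i\le j\le k$. If
$i<j=k$, the density of this measure is at most
$Cc_ic_k^2/N_k\le C(N_i/N_k)^{1/3}$. In all other cases the measure has mass at
most $N_k$ and is supported in $|\la|\ge N_k$. Summing these bounds gives
$(A_3)$. Moreover
\begin{gather*}
v(h)\le C\sum c_k\big(1\wedge(hN_k)^{-2}\big)=o(h^{-1/3}),\\
\|\rho-\rho_h\|_{L^2(\R)}\le C\sum c_kN_k^{-1/2}\big(1\wedge(hN_k)^2\big)
=o(h^{1/6}).
\end{gather*}
So the second condition in (iii) holds as well.
}\end{example}

\end{document}
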